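\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\let\C\relax
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of quasisymmetric rigidity\\ for self-similar carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Wen proved that every quasisymmetry between two self-similar
grid carpets with full frames and separated polyomino holes is a symmetry
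of the square. We give a short proof of their theorem, including the
classification by digit sets. Up to rescaling, a quasisymmetry has only
finitely many restrictions to cells. Two of them therefore coincide in
every long row of cells, and this makes the map affine on the boundary of
every cell. The proof needs no preliminary identification of the outer
square or its corners, and no theory of Schottky maps. Beyond textbook
facts, it uses only Bonk's extension and uniformization theorems and the
M\"obius rigidity of Schottky sets of area zero.

\medskip\noindent
\emph{Keywords:} Sierpi\'nski carpet, quasisymmetric rigidity,
self-similar set, Schottky set.

\noindent\emph{2020 MSC:} 30C65, 28A80.
\end{abstract}

\section{Introduction}

Consider a carpet built by repeating one deletion pattern on a square
grid. All its cells look alike. A homeomorphism onto a second such carpet
may nevertheless deform the cells in infinitely many different ways. How
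many ways are open to a quasisymmetry?

Wang and Wen~\cite{WW26} showed that, for a large class of patterns, there
is only one: the map is an isometry. We prove their theorem by first
establishing the weaker statement that there are finitely many. The
pigeonhole principle then leads from finitely many to one.

\subsection{The carpets and the main theorem}

We identify $\mathbb R^2$ with $\C$ and write $Q$ for the closed unit
square $[0,1]^2$, $U$ for its interior, and $O$ for its boundary. Given
$n\ge3$ and $D\subsetneq\{0,\ldots,n-1\}^2$, let $K(n,D)$ be the attractor
of the maps $\varphi_d(z)=(z+d)/n$, $d\in D$. Two conditions are imposed
on the pattern.
\begin{itemize}
\item[(F)] The frame is full: $D$ contains each digit that has a
coordinate equal to $0$ or $n-1$.
\item[(P)] The components $V_1,\ldots,V_h$ of
$U\setminus\bigcup_{d\in D}\varphi_d(Q)$ are Jordan domains whose closures
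are pairwise disjoint and lie in $U$.
\end{itemize}
Thus $h\ge1$, and each $V_j$ is a polyomino bounded by a simple polygon.

An embedding $f$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism
$\eta$ of $[0,\infty)$, if
\[
 \frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\Bigl(\frac{|x-y|}{|x-z|}\Bigr)
 \qquad(x\ne z).
\]
Let $\QS(K_1,K_2)$ be the set of quasisymmetric maps of $K_1$ onto $K_2$,
and let $D_4$ be the symmetry group of $Q$. For $a\ge1$ and
$R(z)=A_Rz+c_R\in D_4$, put
\[
 D^{[a]}=\Bigl\{\sum_{j=1}^an^{a-j}d_j:d_j\in D\Bigr\},\qquad
 \rho_N^R(d)=A_Rd+(N-1)c_R.
\]
For a digit set $E$ in base $m$, the set $E^{[b]}$ is formed with powers
of $m$.

\begin{theorem}[Wang and Wen {\cite[Theorem~1.1]{WW26}}]\label{main}
If $K_1=K(n,D)$ and $K_2=K(m,E)$ satisfy \textup{(F)} and \textup{(P)},
then
\[
 \QS(K_1,K_2)=\{R|_{K_1}:R\in D_4,\ R(K_1)=K_2\}.
\]
This set is empty unless $n^a=m^b$ for some integers $a,b\ge1$. Whenever
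$N=n^a=m^b$ is such a common power and $R\in D_4$,
\begin{equation}\label{digits}
 R(K_1)=K_2\quad\Longleftrightarrow\quad E^{[b]}=\rho_N^R(D^{[a]}).
\end{equation}
In particular, a common power together with an $R$ that matches the
grouped digits is necessary and sufficient for quasisymmetric equivalence.
\end{theorem}

\subsection{Related work}

Rigidity of the middle-third carpet is due to Bonk and
Merenkov~\cite{BM13}, who later treated all the central-hole carpets
$S_p$~\cite{BM20}. Zeng and Su~\cite{ZS15} handled a four-hole family. Rao
and Wen~\cite{RW25} showed that balanced self-similar quasi-round carpets
have finite quasisymmetry groups. The method of rescaling a quasisymmetry
and showing that the resulting sequence stabilizes comes from Bonk,
Lyubich and Merenkov~\cite{BLM16}. It is used in~\cite{BM20,WW26} and
again here. In those three papers it rests on Merenkov's regularity,
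uniqueness and stabilization theorems for Schottky
maps~\cite{Mer12,Mer14}.

To our knowledge, \cite{WW26} contains the only earlier proof of
Theorem~\ref{main}. That proof selects source cells whose images fit
inside target cells, and propagates identities along chains of cells to
conjugate contractions to homotheties. It next identifies the outer
square, its corners, and the boundary values. Finally it extends the map
periodically, uniformizes the unbounded periodic carpet, and compares two
expanding maps.

We keep two ideas of Wang and Wen. One is to continue an identity that
involves a homothety of the target grid~\cite[Lemma~4.1]{WW26}. The other
is to deduce linearity on a side from small translations of a strip, using
the discreteness of $m^{\Z}$~\cite[Proposition~7.1]{WW26}. The elementary
facts of Section~\ref{geo} and the verification of~\eqref{digits} also
have counterparts in their paper. The periodic set $K+\Z^2$ appears
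in~\cite{LLR13} and~\cite[Lemma~8.1]{WW26}, and the device of discarding
finitely many holes in~\cite[Section~3]{BM20}.

Proposition~\ref{local} is a version of Merenkov's stabilization and
uniqueness results~\cite[Theorem~5.2, Corollary~4.2]{Mer14}. Its proof
borrows his idea of rescaling by the displacement of a point, so as to
produce a translation that large holes
forbid~\cite[Lemma~2.4, Theorem~4.1]{Mer14}. He obtains the translation
from continuity of the derivative, which for quasisymmetric maps requires
the regularity theory of~\cite{Mer12}. We obtain it from an extremal
choice of the point, as in Zalcman's rescaling lemma~\cite{Zal75}.

\subsection{The mechanism of the proof}

Let $f\in\QS(K_1,K_2)$. Say that two cells have the same type if the
restrictions of $f$ to them differ by a homothety of the target grid. We
magnify the image of each cell to unit size and regard it as a piece of
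$K_2+\Z^2$. This works for every small cell, however its image meets the
target grid, so no cell has to be selected. Compactness and local rigidity
then show that the number of types is finite.

Now take any rectangle made of cells, and a row of very small cells along
one of its sides. Two nearby cells in the row have the same type. The
relation between them continues along the row, and it follows that $f$ is
affine on the boundary of the rectangle. Since this applies to all cells
and all adjacent pairs of cells, $f$ is affine on the whole carpet.

Sections~\ref{geo} and~\ref{round} concern a single carpet.
Section~\ref{types} proves that there are finitely many types,
Section~\ref{rows} treats rows, and Section~\ref{global} completes the
proof.

Throughout, a \emph{homothety} is a map $z\mapsto\lambda z+p$ with
$\lambda>0$, so translations are included. \emph{Affine} means
real-affine, and composition is written as juxtaposition.

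\section{Geometry and connectivity}\label{geo}

Let $K=K(n,D)$ satisfy (F) and (P). A \emph{cell of level $k\ge0$}, or
\emph{$k$-cell}, is a square $P=\varphi_{d_1}\cdots\varphi_{d_k}(Q)$ with
all $d_j\in D$. Let $A_P$ be the homothety of $Q$ onto $P$, and let $Q_k$
be the union of the $k$-cells, so that $K=\bigcap_kQ_k$. The domains
$A_P(V_j)$, with $P$ a $k$-cell, are the \emph{holes of generation $k+1$}.
A \emph{block} is a rectangle given as a union of cells of one level.

\begin{lemma}[Cells and holes]\label{cells}
Every cell $P$ satisfies
\begin{equation}\label{copy}
 \partial P\subset K,\qquad K\cap P=A_P(K),\qquad
 K\cap\intr P\ne\varnothing.
\end{equation}
The components of $\widehat\C\setminus K$ are the holes and the exterior
of $Q$. Their closures are pairwise disjoint. Their boundaries are uniform
quasicircles and are uniformly relatively separated, that is,
$\dist(J,J')/\min\{\diam J,\diam J'\}$ has a positive lower bound over all
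pairs of distinct boundaries.
\end{lemma}

\begin{proof}
By (F) we have $O\subset\bigcup_d\varphi_d(O)$, and iteration gives
$O\subset K$. Hence $\partial P\subset A_P(K)\subset K$ for a $k$-cell
$P$. The other $k$-cells miss $\intr P$, so $K\cap P=A_P(K)$. For the same
reason $Q_{k+1}\cap P=A_P(Q_1)$, and $Q_k\setminus Q_{k+1}$ is the union
of the holes of generation $k+1$.

Let $c>0$ be a lower bound for the distances between any two of
$O,V_1,\ldots,V_h$, and let $V=A_P(V_i)$. Any other hole of generation at
most $k+1$ either is some $A_P(V_j)$ or is disjoint from $P$. The exterior
of $Q$ is also disjoint from $P$. All these domains are thus at distance
at least $cn^{-k}\ge c\diam V/\sqrt2$ from $V$. This identifies the
components and proves the separation. Their boundaries are similar to
finitely many simple polygons, so they are uniform quasicircles. Lastly,
$\partial V\subset K\cap\intr P$.
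\end{proof}

A complementary component that meets a block $X$ of level $k$ is a hole of
generation greater than $k$, so its closure lies in the interior of a cell
of $X$. The closures of all other complementary components miss $\intr X$.

\begin{lemma}[Discarding finitely many holes]\label{connected}
Let $W$ be the interior of a block $X$ with the closures of finitely many
holes removed. Then $W$ and $K\cap W$ are connected, and $K\cap W$ is
dense in $K\cap X$. In particular, $K$ is connected.
\end{lemma}

\begin{proof}
The set $W$ is an open rectangle minus finitely many disjoint closed
polygonal disks inside it, and so is connected. Let $\chi$ be a locally
constant function on $K\cap W$. A hole $V$ that meets $W$ has
$\overline V\subset W$, and $\chi$ is constant on $\partial V$. Extend
$\chi$ to $V$ by that constant. Given $x\in K\cap W$, take a disk
$B\subset W$ about $x$ such that $\chi$ is constant on $K\cap B$. Every
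hole meeting $B$ has a boundary point in $B$, so the extension is constant
on $B$. It is therefore locally constant on $W$, hence constant. Thus
$K\cap W$ is connected.

Each point of $K\cap X$ lies in arbitrarily small cells contained in $X$.
The interior of a small enough such cell lies in $W$, and it meets $K$
by~\eqref{copy}. This gives density. For the last assertion take $W=U$.
\end{proof}

\section{Round uniformization and local rigidity}\label{round}

A \emph{Schottky set} is the complement in $\widehat\C$ of a union of at
least three disjoint open round disks. In the next statement the metric is
chordal, and maps may reverse orientation.

\begin{proposition}[Quoted results]\label{quoted}
Let $T\subset\widehat\C$ be the complement of a family of Jordan domains
whose closures are pairwise disjoint and whose boundaries are uniform
quasicircles.
\begin{enumerate}
\item[\textup{(1)}] Every quasisymmetric embedding $T\to\widehat\C$
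extends to a quasiconformal homeomorphism of $\widehat\C$
\textup{\cite[Proposition~5.1]{Bonk11}}.
\item[\textup{(2)}] If the boundaries are uniformly relatively separated,
some quasiconformal homeomorphism of $\widehat\C$ maps all of them to
round circles \textup{\cite[Theorem~1.1]{Bonk11}}.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[\textup{(3)}] A quasisymmetric map from a Schottky set of area zero
onto a Schottky set is the restriction of a M\"obius transformation
\textup{\cite[Theorem~1.1]{BKM09}}.
\end{enumerate}
\end{proposition}

We also use the following standard facts; see~\cite{Hei01,Vai71}. The
chordal and Euclidean metrics are comparable on bounded sets. A
quasiconformal homeomorphism of $\widehat\C$ is chordally quasisymmetric.
It is thus quasisymmetric in the Euclidean metric on each compact subset
of $\C$ that avoids its pole, and it is so on all of $\C$ if it fixes
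$\infty$. A quasisymmetric embedding $\C\to\C$ is onto and quasiconformal.
A sequence of $\eta$-quasisymmetric embeddings subconverges locally
uniformly to an $\eta$-quasisymmetric embedding, provided the images of
one fixed compact set stay bounded and have diameters bounded away from
zero. If embeddings $g_i$ of a plane domain converge locally uniformly to
an embedding $g$, then on each compact subset of the image of $g$ the
inverses $g_i^{-1}$ are eventually defined and converge uniformly to
$g^{-1}$.

\begin{definition}
Let $T,T'\subset\C$ be closed and let $W\subset\C$ be open. An
orientation-preserving embedding $g:W\to\C$ is \emph{exact from $T$ to
$T'$} if $g^{-1}(T')=T\cap W$. It is an \emph{$\eta$-symmetry of $T$} if
it is $\eta$-quasisymmetric and exact from $T$ to $T$.
\end{definition}

\begin{proposition}[Local rigidity]\label{local}
Let $K$ satisfy \textup{(F)} and \textup{(P)}, and let $W$ be an open
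neighborhood of $x\in K$.
\begin{enumerate}
\item[\textup{(a)}] If $\eta$-symmetries $g_i:W\to\C$ of $K$ converge
uniformly to the identity, then for every large $i$ we have $g_i=\id$ on
$K$ near $x$.
\item[\textup{(b)}] If an $\eta$-symmetry $g:W\to\C$ of $K$ fixes a
sequence of points of $K\setminus\{x\}$ tending to $x$, then $g=\id$ on
$K$ near $x$.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. By Lemma~\ref{cells} and
Proposition~\ref{quoted}(2), a quasiconformal map $\beta$ takes $K$ to a
Schottky set $S$. After composing with a M\"obius map we may assume that
$\beta$ fixes $\infty$, so it is $\theta$-quasisymmetric on $\C$ for some
$\theta$. Conjugation by $\beta$ only changes $\eta$. It therefore
suffices to prove (a) and (b) for the compact connected set $S\subset\C$.

This set is porous in the following sense: for some $c,r_0>0$,
\begin{equation}\label{porous}
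 \begin{gathered}
 \text{each disk $B(y,r)$ with $y\in S$ and $0<r\le r_0$ contains}\\
 \text{a component of $\widehat\C\setminus S$ of radius at least $cr$.}
 \end{gathered}
\end{equation}
Indeed, let $B$ be the largest open disk about $\beta^{-1}(y)$ with
$\beta(B)\subset B(y,r)$. Then $\diam\beta(B)\ge r$, and the radius of $B$
is at most $1$ if $r_0$ is small. So $B$ contains a cell of comparable
size through its center, and hence a hole $V$ with $\diam B\le C\diam V$,
where $C$ depends only on $n$. Quasisymmetry gives
$\diam\beta(V)\ge r/(2\theta(C))$; see~\cite[Proposition~10.8]{Hei01}.

The next lemma is the usual passage to a weak tangent; compare
\cite[Section~8]{BKM09} and~\cite[Sections~2--3]{Mer14}.

\begin{lemma}[Rescaling]\label{rescale}
Let $x_i,y_i\in S$ be distinct, with $r_i=|y_i-x_i|\to0$. Let $g_i$ be an
$\eta$-symmetry of $S$ on $B(x_i,M_ir_i)$, where $M_i\to\infty$, that
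moves each of $x_i,y_i$ by at most $r_i/3$. Put
\[
 \tau_i(z)=\frac{z-x_i}{y_i-x_i},\qquad S_i=\tau_i(S),\qquad
 G_i=\tau_ig_i\tau_i^{-1}.
\]
Along a subsequence, $S_i$ tends to a Schottky set $S_\infty$ in the
Hausdorff metric of the sphere, and $G_i$ tends locally uniformly in $\C$
to a map $G$. The set $S_\infty$ contains $0,1,\infty$, and it has bounded
complementary components of arbitrarily large radius. On $S_\infty\cap\C$
the map $G$ agrees with a similarity $z\mapsto az+b$, $a,b\in\C$, that
carries $S_\infty$ onto itself.
\end{lemma}

\begin{proof}
Pass to a Hausdorff limit $S_\infty$. It contains $0$ and $1$, and it
contains $\infty$ because $\diam S_i\to\infty$. Suppose that complementary
components of the $S_i$ all contain one fixed disk. As they omit $0$ and
$1$, they subconverge to an open spherical disk. This disk misses
$S_\infty$ and has its boundary in $S_\infty$, so it is a complementary
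component. Every point outside $S_\infty$ lies in such a limit. Hence all
complementary components of $S_\infty$ are round, and~\eqref{porous} holds
for $S_\infty$ at every finite point and for every $r>0$. There are thus
infinitely many components, including arbitrarily large bounded ones.
Having no density points, $S_\infty$ has area zero.

Since $|G_i(0)|\le1/3$ and $|G_i(1)-1|\le1/3$, a subsequence of $G_i$
converges to an orientation-preserving quasisymmetric homeomorphism $G$ of
$\C$, and the inverses converge to $G^{-1}$. Set $G(\infty)=\infty$. Both
$G_i$ and $G_i^{-1}$ send points of $S_i$ to $S_i$, so
$G(S_\infty)=S_\infty$. By Proposition~\ref{quoted}(3), $G$ agrees on
$S_\infty$ with a M\"obius map fixing $\infty$. That map preserves
orientation, because it agrees with $G$ on a circle in $\C$.
\end{proof}

\begin{lemma}[Small displacement]\label{gap}
For each $\eta$ there is $\varepsilon>0$ with the following property. Let
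$x\in S$ and $0<r\le1$, and let $g$ be an $\eta$-symmetry of $S$ on
$B(x,2r)$. If $|g(z)-z|\le\varepsilon r$ on $S\cap B(x,2r)$, then $g=\id$
on $S\cap B(x,r)$.
\end{lemma}

\begin{proof}
Suppose that $g$ is a counterexample for a small $\varepsilon$. Write
$\delta(z)=|g(z)-z|$ and take $u\in S\cap B(x,r)$ with $\delta(u)>0$. Let
$v$ maximize $\delta(z)-2\varepsilon|z-u|$ on $S\cap\overline B(u,r)$. The
maximum is positive, so $2\varepsilon|v-u|<\delta(v)\le\varepsilon r$.
Hence $B(v,r/2)\subset B(u,r)$, and maximality gives
\begin{equation}\label{slow}
 \delta(z)\le\delta(v)+2\varepsilon|z-v|,\qquad z\in S\cap B(v,r/2).
\end{equation}
As $S$ is connected, there is $w\in S$ with
$|w-v|=4\delta(v)\le4\varepsilon r$. If $\varepsilon\le1/24$, then
by~\eqref{slow} the map $g$ moves $v$ and $w$ by at most $|w-v|/3$.

If the lemma fails, we can do this for a sequence $\varepsilon_i\to0$ and
apply Lemma~\ref{rescale} to the resulting pairs $v_i,w_i$, with
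$M_i=1/(8\varepsilon_i)$. We have $|G_i(0)|=1/4$, and~\eqref{slow} becomes
$|G_i(z)-z|\le1/4+2\varepsilon_i|z|$ on $S_i\cap B(0,M_i)$. In the limit,
$|b|=1/4$ and $|(a-1)z+b|\le1/4$ on the unbounded set $S_\infty\cap\C$.
Thus $a=1$, and translation by $b$ permutes the complementary components
of $S_\infty$. But it moves a bounded component of radius greater than $1$
to a different disk that overlaps it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We work with $S$. Part (a) is Lemma~\ref{gap} on a fixed small disk. For
(b), let $y_i\to x$ be the fixed points. By continuity $g$ also fixes $x$.
Apply Lemma~\ref{rescale} with $x_i=x$ and $g_i=g$. The limiting
similarity fixes $0$ and $1$, so it is the identity. Along the subsequence
we therefore have $\sup_{S_i\cap B(0,2)}|G_i(z)-z|\to0$. For a large $i$,
Lemma~\ref{gap} applies to $g$ with $r=r_i$.
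\end{proof}

\section{Continuation and finiteness of cell types}\label{types}

Fix $f\in\QS(K_1,K_2)$ and write $K=K_1$. Cells and blocks are those of
$K$ unless stated otherwise. By Proposition~\ref{quoted}(1), $f$ extends
to a quasiconformal homeomorphism $F$ of the sphere. It matches the
complementary components of $K$ with those of $K_2$; its pole may lie in a
hole. Interchanging the two coordinates in the target is an element of
$D_4$ and preserves (F) and (P). We may thus assume that $F$ preserves
orientation.

Define the periodic target and the group of target homotheties by
\[
 Y=K_2+\Z^2,\qquad
 \Gamma=\{z\mapsto m^rz+p:\ r\in\Z,\ p\in\Z[1/m]^2\}.
\]
If $Q'_j$ is the union of the $j$-cells of $K_2$, then
\begin{equation}\label{expand}
 z\in K_2\iff m^jz\in Y\qquad\text{for all }z\in Q'_j.
\end{equation}
To see this, let $P$ be a $j$-cell of $K_2$, so that $m^jP=Q+p$ with
$p\in\Z^2$. By~\eqref{copy}, $m^j(K_2\cap P)=K_2+p$. This set equals
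$Y\cap(Q+p)$ because $O\subset K_2$.

\begin{lemma}[Continuation in a block]\label{continue}
Let $X$ be a block, let $A$ be a homothety that maps each cell of $X$ onto
a cell, and let $L\in\Gamma$. If $fA=Lf$ on a nonempty relatively open
subset of $K\cap X$, then $fA=Lf$ on $K\cap X$.
\end{lemma}

\begin{proof}
By~\eqref{copy}, $A$ maps $K\cap X$ onto $K\cap A(X)$, and it matches the
holes in these two blocks. Write $L(z)=m^rz+p$ and choose $j\ge|r|$ with
$m^jp\in\Z^2$. Let $\Omega\subset Q'_{2j}$ be $U$ minus the closures of
the holes of $K_2$ of generation at most $2j$, and put
\[
 W=\{z\in\intr X:\ F(z)\in\Omega\text{ and }F(Az)\in\Omega\}.
\]
The set $\widehat\C\setminus\Omega$ consists of the closures of finitely
many complementary components of $K_2$. Hence $W$ is $\intr X$ minus the
closures of finitely many holes of $K$, and Lemma~\ref{connected} applies
to it. Since $0\le j+r\le2j$, it follows from~\eqref{expand} that both
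\[
 g_1=m^jFA\qquad\text{and}\qquad g_2=m^jLF=m^{j+r}F+m^jp
\]
are exact from $K$ to $Y$ on $W$.

Let $Z$ be the interior, relative to $K\cap W$, of the set of its points
where $g_1=g_2$. It is nonempty because $K\cap W$ is dense in $K\cap X$.
Let $x\in K\cap W$ be an accumulation point of $Z$. Then $g_1(x)=g_2(x)$,
and on a small disk about $x$ the map $g_2^{-1}g_1$ is an $\eta$-symmetry
of $K$ for some $\eta$. Proposition~\ref{local}(b) gives $x\in Z$. So $Z$
is open and closed in the connected set $K\cap W$, and equals it. By
density, $fA=Lf$ on $K\cap X$.
\end{proof}

\begin{definition}
Two cells $P,P'$, of any levels, have the same \emph{type} if
$fA_{P'}=LfA_P$ on $K$ for some $L\in\Gamma$. This is an equivalence
relation, since $\Gamma$ is a group.
\end{definition}

\begin{proposition}[Finitely many types]\label{finite}
The cells of $K$ fall into finitely many types.
\end{proposition}

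\begin{proof}
Suppose that $P_1,P_2,\ldots$ have distinct types. Their levels tend to
infinity. The pole of $F$ is not in $K$, so it lies outside some $Q_k$,
and $F$ is $\eta$-quasisymmetric on that $Q_k$ for some $\eta$. Discarding
finitely many cells, we have $P_i\subset Q_k$ and
\[
 m^{-j_i-1}\le\diam F(P_i)<m^{-j_i}
\]
with integers $j_i\ge0$.

A complementary component of $K_2$ that meets $F(P_i)$ is contained in
$F(P_i)$, since it misses the boundary $F(\partial P_i)\subset K_2$. Its
diameter is then less than $m^{-j_i}$. It cannot be the exterior of $Q$.
Nor can it be a hole of generation at most $j_i$, for such a hole contains
an open square of side $m^{-j_i}$. Therefore $F(P_i)\subset Q'_{j_i}$.

Choose $p_i\in\Z^2$ so that $g_i=m^{j_i}FA_{P_i}-p_i$ sends $0$ into $Q$.
By~\eqref{copy} and~\eqref{expand}, $g_i|_U$ is exact from $K$ to $Y$. The
maps $g_i$ are $\eta$-quasisymmetric on $Q$, and
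$1/m\le\diam g_i(Q)<1$. After passing to a subsequence, they converge
uniformly on $Q$ to an embedding. Fix $x\in K\cap U$ and a disk about $x$
with closure in $U$. For large $i$ the maps $g_{i+1}^{-1}g_i$ are defined
on this disk, are $\eta'$-symmetries of $K$ for a single $\eta'$, and
converge uniformly to the identity. By Proposition~\ref{local}(a),
$g_{i+1}=g_i$ on $K$ near $x$ for some $i$.

With $A=A_{P_{i+1}}A_{P_i}^{-1}$, this says that $fA=Lf$ on $K$ near
$A_{P_i}(x)$ for some $L\in\Gamma$. Lemma~\ref{continue} extends the
identity to $K\cap P_i$. Hence $P_i$ and $P_{i+1}$ have the same type, a
contradiction.
\end{proof}

\section{Translations along a row and linearity on block boundaries}
\label{rows}

\begin{proposition}\label{affine}
For every block $X$ there is an affine map $\alpha_X$ of the plane such
that $f=\alpha_X$ on $\partial X$.
\end{proposition}

\begin{proof}
Let $M$ be the number of types and let $e_1,e_2$ be the coordinate
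vectors. Write $X=z_0+[0,\ell]\times[0,\ell']$. By (F), for all large $k$
the strip
\[
 X_k=z_0+[0,\ell]\times[0,n^{-k}]
\]
is a row of more than $M$ cells of level $k$. Two of the first $M+1$ have
the same type, say $P$ and $P+t_ke_1$, where $0<t_k\le Mn^{-k}$. So there
are $\lambda_k\in m^{\Z}$ and $b_k\in\C$ with
\begin{equation}\label{shift}
 f(z+t_ke_1)=\lambda_kf(z)+b_k
\end{equation}
for $z\in K\cap P$. The block $X_k\cap(X_k-t_ke_1)$ contains $P$, and
translation by $t_ke_1$ maps its cells onto cells. By
Lemma~\ref{continue}, \eqref{shift} holds at every point of $K$ in this
block.

Put $\gamma(x)=f(z_0+xe_1)$ for $0\le x\le\ell$. Since $\gamma$ is
continuous and injective and $t_k\to0$,
\[
 \lambda_k=\frac{\gamma(\ell/2+t_k)-\gamma(t_k)}{\gamma(\ell/2)-\gamma(0)}
 \longrightarrow1.
\]
As $\lambda_k$ is a power of $m$, it equals $1$ for large $k$. Iterating
\eqref{shift} now gives $\gamma(qt_k)-\gamma(0)=qb_k$ for integers
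$0\le q\le\ell/t_k$. Hence, for $0\le x\le\ell$,
\[
 \gamma(x)-\gamma(0)
 =\lim_{k\to\infty}\frac{\lfloor x/t_k\rfloor}{\lfloor\ell/t_k\rfloor}
   \,\lfloor\ell/t_k\rfloor b_k
 =\frac x\ell\bigl(\gamma(\ell)-\gamma(0)\bigr).
\]
So $f$ is affine on the bottom side of $X$. The top row and the two outer
columns are treated in the same way. Thus $f$ is affine on each side of
every block.

It remains to match the four sides. Fix a large $k$ and let $s=n^{-k}$.
The strip $X_k$ is itself a block, and by~\eqref{shift} the derivative of
$f$ along each of its horizontal sides is $b_k/t_k$. Its corners therefore
map to those of a parallelogram:
\[
 f(z_0+\ell e_1+se_2)-f(z_0+\ell e_1)=f(z_0+se_2)-f(z_0).
\]
Hence $f$ has the same derivative along the two vertical sides of $X$, and
one affine map agrees with $f$ on these sides and on the bottom side. It
agrees with $f$ at both ends of the top side, and so on all of that side.
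\end{proof}

\section{Global rigidity and the finite criterion}\label{global}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in\QS(K_1,K_2)$, normalized as in Section~\ref{types}. If two
$k$-cells $P,P'$ share a side, then $P\cup P'$ is a block whose boundary
contains three sides of each. Proposition~\ref{affine} gives
$\alpha_P=\alpha_{P\cup P'}=\alpha_{P'}$.

Consequently, $k$-cells with different affine maps can meet only at grid
vertices. Remove from $U$ the closures of the holes of generation at most
$k$, and also the finitely many vertices of $k$-cells. The remaining open
set is connected by Lemma~\ref{connected}. It lies in $Q_k$ and meets
every $k$-cell. Grouping the $k$-cells by their affine maps partitions it
into finitely many relatively closed sets, so there is only one group. The
common affine map agrees with $f$ on $O$, and hence equals $\alpha_Q$ for
every $k$.

The boundaries of cells are dense in $K_1$, so $f=\alpha_Q$ on $K_1$. Both
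carpets have convex hull $Q$, whence $\alpha_Q(Q)=Q$. An affine map of a
square onto itself belongs to $D_4$. Since isometries are quasisymmetric,
this proves the formula for $\QS(K_1,K_2)$.

By Proposition~\ref{finite}, some cells $P,P'$ of levels $k<k'$ have the
same type. Thus $fA_{P'}=LfA_P$, where $L$ has ratio $m^r$. As $f$ is an
isometry, comparing diameters gives $n^{k'-k}=m^{-r}$. This is the
required common power.

Finally, let $N=n^a=m^b$ and $R\in D_4$. Composing the defining maps gives
$K_1=K(N,D^{[a]})$ and $K_2=K(N,E^{[b]})$. The identity
\[
 R\Bigl(\frac{z+d}{N}\Bigr)=\frac{R(z)+\rho_N^R(d)}{N}
\]
shows that $\rho_N^R$ permutes $\{0,\ldots,N-1\}^2$ and that
$R(K_1)=K(N,\rho_N^R(D^{[a]}))$. So equality of the digit sets
in~\eqref{digits} implies $R(K_1)=K_2$. For the converse, by~\eqref{copy}
the open square $(d+U)/N$ meets $K_1$ exactly when $d\in D^{[a]}$, and it
meets $K_2$ exactly when $d\in E^{[b]}$. Since $R$ maps this square onto
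$(\rho_N^R(d)+U)/N$, the equality $R(K_1)=K_2$ forces
$E^{[b]}=\rho_N^R(D^{[a]})$.
\end{proof}

\section{Scope of the argument}

Uniformization and M\"obius rigidity enter only through
Proposition~\ref{local}, and only for the source carpet. The periodic set
$Y$ is never uniformized, because two exact maps into $Y$ are always
compared through the map $g_2^{-1}g_1$, which returns to $K_1$. The full
frame supplies the long rows of Section~\ref{rows}, and the common
orientation of the copies makes the cells of a row translates of one
another as subsets of the carpet. The argument makes no claim about
patterns without a full frame, rotated copies, or holes that touch.

\end{document}
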